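\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Almost Ramanujan Expanders via Nested Zig-Zags:\\
A Short Proof of Operator Amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jeronimo, Mittal, Roy and Wigderson
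that an expander of degree $d_0$ can be turned, locally and efficiently, into a
$\lambda$-expander of degree $O(d_0/\lambda^{2+o(1)})$. We prove it in its
general form, as bias amplification for operators on an arbitrary Hilbert
space, so it also applies to Cayley graphs.

The only estimate we need is the basic zig-zag inequality. One application of
it reduces the problem to an alphabet of constant size. Nested applications,
which follow the Gray code schedule of Cohen and Cohen, then give a bound that
squares at each level. This replaces the analysis of the $s$-wide replacement
product and the constructions that support it. It also lowers the factor lost
against the Ramanujan bound from $2^{O(L^{2/3}\log^{1/3}L)}$ to
$2^{O(\sqrt{L}\log L)}$, where $L\approx\log(1/\lambda)$.
\end{abstract}

\section{Introduction}

\subsection{Background}

For a regular graph $X$, let $\lambda(X)$ be the norm of its normalized
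adjacency matrix on the functions of mean zero. We call $X$ a
\emph{$\lambda$-expander} if $\lambda(X)\le\lambda$. By the Alon--Boppana
bound~\cite{Nil91}, an infinite family of $\lambda$-expanders needs degree
$\Omega(1/\lambda^2)$, and Ramanujan graphs~\cite{LPS88,Mar88} meet this bound.
These are very special graphs, whereas in many applications the graph, or the
group underlying it, is prescribed.

Jeronimo, Mittal, Roy and Wigderson~\cite{JMRW22} showed that this costs
little. Every bounded degree expander contains a collection of short walks that
form the edges of a $\lambda$-expander of degree $1/\lambda^{2+o(1)}$. Their
proof extends to operators the machinery behind Ta-Shma's codes~\cite{TS17},
which has several interacting layers. This paper is about the following
question.
\begin{center}
\emph{How little machinery does almost optimal operator amplification need?}
\end{center}
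We show that the elementary bound for the zig-zag product~\cite{RVW02}, applied
recursively, is enough.

\subsection{Main Results}

Throughout, $\lambda_0\in(0,1)$ is the initial expansion and $\lambda\in(0,1)$
is the target. Implied constants may depend on $\lambda_0$ and on nothing else.
Logarithms are in base $2$, and
\[
  L=\max\{4,\lceil\log(1/\lambda)\rceil\}.
\]
As in~\cite{JMRW22}, graphs may have loops and multiple edges, and collections
of generators or words are multisets.

\begin{theorem}[Main I]\label{thm:graphs}
Given a $d_0$-regular $\lambda_0$-expander $X$ on $N$ vertices, one can compute
deterministically, in time $\poly(N,d_0,1/\lambda)$, a $d$-regular
$\lambda$-expander $X'$ on the same vertices with
\[
  d\le \frac{d_0}{\lambda^2}\cdot 2^{O(\sqrt L\log L)}
   =O\Big(\frac{d_0}{\lambda^{2+o(1)}}\Big).
\]
Each edge of $X'$ joins the ends of a walk of length $O(L)$ in $X$.
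\end{theorem}

\begin{theorem}[Main II]\label{thm:cayley}
Let $G$ be a finite group and let $\Cay(G,S)$ be a $\lambda_0$-expander. There
is a symmetric multiset $S'$ of size at most
$|S|\lambda^{-2}\,2^{O(\sqrt L\log L)}$, consisting of products of $O(L)$
elements of $S$, such that $\Cay(G,S')$ is a $\lambda$-expander. With an oracle
for the group operations, $S'$ is computable deterministically in time
$\poly(|S|/\lambda)$. If $\Cay(G,S)$ is strongly explicit, so is $\Cay(G,S')$.
\end{theorem}

Both theorems follow from a statement about products of operators. A function
$f$ on a finite nonempty set $S$ is \emph{contraction-valued} if its values are
operators of norm at most $1$ on a common Hilbert space, of finite or infinite
dimension. For a word $w=(s_1,\dots,s_t)$, put $f(w)=f(s_1)\cdots f(s_t)$. For
$W\subseteq S^t$, put
\[
  \bias(f)=\Big\lVert\E_{s\in S}f(s)\Big\rVert,
  \qquad
  \bias_W(f)=\Big\lVert\E_{w\in W}f(w)\Big\rVert .
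\]

\begin{theorem}[Operator Amplification]\label{thm:amp}
For every $S$, $\lambda_0$ and $\lambda$, there are $t=O(L)$ and
$W\subseteq S^t$ with
\[
  |W|\le \frac{|S|}{\lambda^{2}}\cdot2^{O(\sqrt L\log L)}
\]
such that $\bias_W(f)\le\lambda$ for every contraction-valued $f$ on $S$ with
$\bias(f)\le\lambda_0$. Each word of $W$ can be computed deterministically from
its index in time $\poly(\log|S|,L)$.
\end{theorem}

The quantitative bound in~\cite{JMRW22} is $O(|S|/\lambda^{2+\beta})$ with
$\beta$ of order $(\log L/L)^{1/3}$. Here $\beta=O(\log L/\sqrt L)$, so the
theorems above imply theirs.

\subsection{Techniques}

Let $A$ be the walk operator of a $\mu$-expander, and let $\Pi$ multiply by the
value of $f$ at the current vertex. The bias along a random walk is at most the
norm of $A\Pi A\Pi\cdots A$. A step multiplies the number of walks by about
$\mu^{-2}$, so we want each step to gain a factor of about $\mu$. When
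$\bias(f)\le\mu$, the zig-zag inequality gives $\norm{A\Pi A}\le3\mu$. This is
one factor of $\mu$ for two steps, and it leads to size about $\lambda^{-4}$.

\subsubsection*{Prior Results}

\paragraph{Scalar amplification.}
Ta-Shma~\cite{TS17} reached the exponent $2+o(1)$ using the $s$-wide
replacement product of Ben-Aroya and Ta-Shma~\cite{BT11}. There, a vertex of an
inner Cayley graph consists of $s$ registers, which are read cyclically to
steer a walk on an outer graph. Richelson and Roy~\cite{RR22} recast this
analysis in terms of the expander mixing lemma. Cohen and Cohen~\cite{CC26}
improved Ta-Shma's bound within the same framework. They read the registers in
a Gray code order, which lets $s$ registers serve for exponentially many steps.
Hsieh, Mohanty and Zhang~\cite{HMZ26} found a simpler route to the exponent
$2+o(1)$, based on the near-$X$-Ramanujan graphs of O'Donnell and
Wu~\cite{OW20}. They note that their construction does not give almost optimal
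amplification for operators.

\paragraph{Operator amplification.}
Chen, Moore and Russell~\cite{CMR13} obtained size $O(|S|/\lambda^{11})$ for
general groups. The only earlier proof of the exponent $2+o(1)$ that we know is
that of~\cite{JMRW22}.

\subsubsection*{Our Approach}

\paragraph{Absorbing the outer graph.}
The theorem concerns all Hilbert spaces, so we may enlarge the space. The
operator $A\Pi A$ is an average of contractions indexed by pairs of edge
labels. We take these contractions as a new function, whose domain has constant
size. From then on there is no outer graph, and we can afford to store several
independent letters outright.

\paragraph{Nesting the zig-zag.}
Now let $A$ be a Cayley expander on $r$-tuples of letters, and let $\Pi_i$ read
the $i$-th letter. Define
\[
  B_0=A,\qquad B_i=B_{i-1}\,\Pi_i\,B_{i-1}.
\]
The operator $B_{i-1}$ never reads register $i$. Hence, on functions that have
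mean zero in that register, every one of its steps gains a factor $\mu$. This
is the hypothesis that the zig-zag inequality needs in order to bound $B_i$.
The outcome is that, up to a factor of $2$ per step, only one step is wasted in
the entire walk.

\paragraph{Attribution.}
The zig-zag inequality is from~\cite{RVW02}. Registers are from~\cite{BT11},
and moving them by a small-bias set is from~\cite{TS17}. The order in which
$B_r$ reads its registers is the order in which the binary reflected Gray code
flips its bits. The idea of reusing registers on such a schedule is due to
Cohen and Cohen~\cite{CC26}. It is the source of our smaller $o(1)$ term, and
we claim no new bound for scalars. The operator-valued multiplier $\Pi$ and the
deductions in Section~\ref{sec:appl} are from~\cite{JMRW22}. Our contribution
is to remove the outer graph from the amplification and to analyze what
remains, for operators, by a single recursion.

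\subsection{Discussion}

\paragraph{What is no longer needed.}
The proof in~\cite{JMRW22} first establishes amplification with exponent
$4+\beta$, using Alon's expanders~\cite{Alo21}. From this, expansion in
$\mathrm{SL}_2(p)$ and a theorem on primes in short intervals, it builds a
locally invertible outer graph of nearly prescribed size. It then shows that
the inner graph is compatible with the outer one, proves a simulation lemma,
bounds a block of $s$ steps by tracking three sequences of vectors, and
balances the parameters of the two graphs. We use none of these steps.
Lemmas~\ref{lem:alphabet} and~\ref{lem:nested} take their place.

\paragraph{What is quoted.}
The bounds in Theorem~\ref{thm:amp} rely on one outside result, the classical
degree $8$ expanders of Fact~\ref{fact:mgg}. They serve only to make $|W|$
linear in $|S|$. If constants may depend on $|S|$, one can instead repeat
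elements of $S$ until its size is a power of two and go directly to
Section~\ref{sec:nested}. For the running time, we also quote the construction
of finite fields~\cite{Sho90}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls two standard expanders.
Section~\ref{sec:alphabet} proves the zig-zag inequality and reduces the
alphabet. Section~\ref{sec:nested} analyzes the nested walk and proves
Theorem~\ref{thm:amp}. Section~\ref{sec:appl} deduces
Theorems~\ref{thm:graphs} and~\ref{thm:cayley}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
For a finite set $V$ and a Hilbert space $\cH$, let $\cH^V$ be the space of
functions $\phi\colon V\to\cH$, with $\norm{\phi}^2=\E_v\norm{\phi(v)}^2$. For
a permutation $\pi$ of $V$, and a function $h$ from $V$ to contractions on
$\cH$, define
\[
  (U_\pi\phi)(v)=\phi(\pi(v)),\qquad
  (\Pi_h\phi)(v)=h(v)\phi(v),\qquad
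  (J\phi)(v)=\E_{v'\in V}\phi(v').
\]
Then $U_\pi$ is unitary, $\Pi_h$ is a contraction, and $J$ is the orthogonal
projection onto the constant functions. The constant function $J\Pi_hJ\phi$ is
obtained by applying $\E_v h(v)$ to $J\phi$, so
\begin{equation}\label{eq:compress}
  \norm{J\Pi_hJ}\le\bias(h).
\end{equation}

\begin{lemma}[Walks and Operators]\label{lem:walk}
Let $h_1,\dots,h_t$ be functions from $V$ to contractions on $\cH$, and let
$\pi_0,\dots,\pi_t$ be random permutations of $V$ with any joint distribution.
Choose $v_1\in V$ uniformly and independently of them, and set
$v_{j+1}=\pi_j(v_j)$. Then
\[
  \norm{\E\, h_1(v_1)\cdots h_t(v_t)}
  \le
  \norm{\E\, U_{\pi_0}\Pi_{h_1}U_{\pi_1}\cdots\Pi_{h_t}U_{\pi_t}}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the averaged operator on the right, and let $\phi$ be the constant
function with value $u\in\cH$. For fixed permutations, the value of
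$U_{\pi_0}\Pi_{h_1}\cdots\Pi_{h_t}U_{\pi_t}\phi$ at $\pi_0^{-1}(v_1)$ is
$h_1(v_1)\cdots h_t(v_t)u$. So $\E\,h_1(v_1)\cdots h_t(v_t)u$ is the mean of
$T\phi$, and its norm is at most $\norm{T}\norm{u}$.
\end{proof}

\paragraph{Auxiliary Expanders.}
A list $\Gamma$ of permutations of $V$ is \emph{$\gamma$-expanding} if its walk
operator $A=\E_{\pi\in\Gamma}U_\pi$ satisfies $\norm{A-J}\le\gamma$ on $\CC^V$.
The same bound then holds on $\cH^V=\CC^V\otimes\cH$, because tensoring with
the identity does not increase the norm. We have $AJ=JA=J$, and hence
$A^c-J=(A-J)^c$. So the list of all $c$-fold compositions of members of
$\Gamma$ is $\gamma^c$-expanding.

\begin{fact}[{\cite{Mar73,GG81,JM87}; see \cite[Theorem 8.2]{HLW06}}]
\label{fact:mgg}
For every $M\ge1$, the eight permutations of $\Z_M^2$ that send $(x,y)$ to
\[
  (x\pm2y,\,y),\quad (x\pm(2y+1),\,y),\quad
  (x,\,y\pm2x),\quad (x,\,y\pm(2x+1))
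\]
form a $\gamma$-expanding list with $\gamma=5\sqrt2/8<0.9$.
\end{fact}

A multiset $D\subseteq\F_2^n$ is \emph{$\mu$-biased} if the translations by its
elements form a $\mu$-expanding list.

\begin{fact}[\cite{AGHP92}]\label{fact:aghp}
For $n\ge1$ and $\mu\in(0,1)$, there is a $\mu$-biased $D\subseteq\F_2^n$ with
$|D|\le(2n/\mu)^2$. Each element is computable from its index in time
$\poly(n,\log(1/\mu))$.
\end{fact}

\begin{proof}
Let $q$ be the least power of two with $q\ge n/\mu$. The field $\F_q$ can be
constructed deterministically in time $\poly(\log q)$~\cite{Sho90}. Fix a
nonzero linear map $\tau\colon\F_q\to\F_2$, and let $D$ consist of the vectors
$(\tau(x^jy))_{0\le j<n}$ for $x,y\in\F_q$. The characters of $\F_2^n$ form an
orthonormal eigenbasis of the walk operator. For $a\ne0$, write
$p_a(x)=\sum_ja_jx^j$. The eigenvalue of the character indexed by $a$ is
$\E_{x,y}(-1)^{\tau(p_a(x)y)}=\Pr_x[p_a(x)=0]\le n/q\le\mu$.
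\end{proof}

\section{Alphabet Reduction via a Single Zig-Zag}\label{sec:alphabet}

In this section we replace $S$ by an alphabet of constant size, at the cost of
a factor $4|S|$ in the number of words.

\subsection{The Zig-Zag Inequality}

We state the basic estimate of~\cite{RVW02} in a form that keeps track of the
norm of the two outer factors. This is what will allow us to iterate it.

\begin{lemma}[Zig-Zag Inequality]\label{lem:zigzag}
Let $B$ be a bounded operator, $\Pi$ a contraction, and $P$ an orthogonal
projection that commutes with $B$. Then
\[
  \norm{B\Pi B}\le\norm{P\Pi P}\,\norm{B}^2+2\norm{B(I-P)}\,\norm{B}.
\]
\end{lemma}

\begin{proof}
With $Q=I-P$, we have $B\Pi B=B(P\Pi P)B+(BQ)\Pi B+BP\Pi(QB)$, and $QB=BQ$.
\end{proof}

\subsection{The Reduction}

Put $\delta=1-\lambda_0$, let $c$ be the least integer with
$0.9^c\le\delta/16$, and let $\Sigma=\F_2^{6c}$. The alphabet $\Sigma$ depends
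only on $\lambda_0$.

\begin{lemma}[Alphabet Reduction]\label{lem:alphabet}
Suppose that $W_0\subseteq\Sigma^t$ satisfies $\bias_{W_0}(g)\le\lambda$ for
every contraction-valued $g$ on $\Sigma$ with $\bias(g)\le1-\delta/8$. Then for
every $S$ there is $W\subseteq S^t$ with $|W|\le4|S|\,|W_0|$ such that
$\bias_W(f)\le\lambda$ for every contraction-valued $f$ on $S$ with
$\bias(f)\le\lambda_0$.
\end{lemma}

\begin{proof}
Let $V=\Z_M^2$ with $M=\lceil\sqrt{|S|}\,\rceil$, so that
$|S|\le|V|\le4|S|$. Number the elements of both sets, and let
$\sigma\colon V\to S$ be reduction modulo $|S|$. Let $\Gamma$ be the list of
the $8^c$ compositions of $c$ maps from Fact~\ref{fact:mgg}. Its walk operator
$A$ satisfies $\norm{A(I-J)}\le\delta/16$. Identify $\Sigma$ with
$\Gamma\times\Gamma$. For each $v_1\in V$ and each word
$((\alpha_1,\beta_1),\dots,(\alpha_t,\beta_t))\in W_0$, put into $W$ the word
\begin{equation}\label{eq:translate}
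  (\sigma(v_1),\dots,\sigma(v_t)),
  \qquad\text{where } v_{j+1}=\alpha_{j+1}(\beta_j(v_j)).
\end{equation}

Given $f$ with values acting on $\cH$, let $h=f\circ\sigma$. Choose one
preimage of each element of $S$, and bound the remaining terms of $\sum_vh(v)$
by $1$ each. This gives
\[
  \bias(h)\le\frac{\lambda_0|S|+|V|-|S|}{|V|}\le1-\frac\delta4 .
\]
Define $g(\alpha,\beta)=U_\alpha\Pi_hU_\beta$, a contraction on $\cH^V$. The
average of $g$ is $A\Pi_hA$. Lemma~\ref{lem:zigzag} with $P=J$, together
with~\eqref{eq:compress}, gives
\[
  \bias(g)\le\Big(1-\frac\delta4\Big)+2\cdot\frac{\delta}{16}=1-\frac\delta8 .
\]
Finally, $U_{\beta_j}U_{\alpha_{j+1}}=U_{\alpha_{j+1}\circ\beta_j}$. Apply
Lemma~\ref{lem:walk} to a random word of $W_0$, with $\pi_0=\alpha_1$,
$\pi_t=\beta_t$, and $\pi_j=\alpha_{j+1}\circ\beta_j$ for $0<j<t$. It gives
$\bias_W(f)\le\bias_{W_0}(g)\le\lambda$.
\end{proof}

\section{Operator Bias Reduction via Nested Zig-Zags}\label{sec:nested}

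We now amplify over a small alphabet. We define the walks, bound their bias,
and then choose the parameters.

\subsection{The Nested Walks}

Let $\Omega$ be a finite vector space over $\F_2$ and let $r\ge1$. We call the
coordinates $y[1],\dots,y[r]$ of $y\in\Omega^r$ its \emph{registers}. Let $R_0$
be the empty sequence and let $R_i=(R_{i-1},i,R_{i-1})$. For example,
$R_3=(1,2,1,3,1,2,1)$. Write $R_r=(\nu_1,\dots,\nu_\ell)$, where $\ell=2^r-1$.

\begin{definition}[Nested Walks]\label{def:nested}
For $D\subseteq\Omega^r$, the multiset $W_0\subseteq\Omega^\ell$ contains, for
each $y_1\in\Omega^r$ and each $z_1,\dots,z_{\ell-1}\in D$, the word
\[
  (y_1[\nu_1],\,y_2[\nu_2],\,\dots,\,y_\ell[\nu_\ell]),
  \qquad\text{where } y_{j+1}=y_j+z_j .
\]
Thus $|W_0|=|\Omega|^r\,|D|^{\ell-1}$.
\end{definition}

\subsection{The Nested Operator Norm Decay}

\begin{lemma}[Nested Zig-Zag]\label{lem:nested}
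If $D$ is $\mu$-biased and $g$ is a contraction-valued function on $\Omega$
with $\bias(g)\le\mu$, then $\bias_{W_0}(g)\le2(2\mu)^\ell$.
\end{lemma}

\begin{proof}
We work in $\cH^V$, where $V=\Omega^r$ and $\cH$ is the space on which the
values of $g$ act. Let $A$ be the walk operator of $D$, and let
$(\Pi_i\phi)(y)=g(y[i])\phi(y)$. Define
\[
  B_0=A,\qquad B_i=B_{i-1}\Pi_iB_{i-1}\quad(1\le i\le r).
\]
Then $B_r=A\Pi_{\nu_1}A\cdots\Pi_{\nu_\ell}A$. Lemma~\ref{lem:walk}, applied to
independent translations by elements of $D$, gives
$\bias_{W_0}(g)\le\norm{B_r}$.

Let $P_i$ be the orthogonal projection that averages over register $i$ and
leaves the other registers fixed. It has three properties.
\begin{enumerate}
\item \emph{$P_i$ commutes with every factor of $B_{i-1}$.}
  It commutes with $A$ because both are averages of translations of an abelian
  group. It commutes with $\Pi_j$ for $j<i$ because $g(y[j])$ does not depend
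  on $y[i]$.
\item $\norm{B_{i-1}(I-P_i)}\le\mu^{2^{i-1}}$.
  Indeed, by the first property every factor of $B_{i-1}$ preserves
  $\ker P_i$. Functions in $\ker P_i$ have mean zero, so on this subspace each
  of the $2^{i-1}$ factors $A$ has norm at most $\mu$. The other factors are
  contractions.
\item $\norm{P_i\Pi_iP_i}\le\mu$.
  This is~\eqref{eq:compress} for each fixed value of the other registers.
\end{enumerate}
Lemma~\ref{lem:zigzag} therefore gives
$\norm{B_i}\le\mu\norm{B_{i-1}}^2+2\mu^{2^{i-1}}\norm{B_{i-1}}$. Multiplying by
$\mu$ and adding $\mu^{2^i}$ completes the square:
\[
  \mu\norm{B_i}+\mu^{2^i}\;\le\;
  \Big(\mu\norm{B_{i-1}}+\mu^{2^{i-1}}\Big)^2 .
\]
Since $\mu\norm{B_0}+\mu\le2\mu$, induction gives
$\mu\norm{B_r}\le(2\mu)^{2^r}$, that is, $\norm{B_r}\le2(2\mu)^\ell$.
\end{proof}

\subsection{Instantiating the Construction}

We take about $\sqrt L$ steps, each of which gains a factor of about
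$2^{-\sqrt L}$.

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
It suffices to construct $W_0$ as in Lemma~\ref{lem:alphabet}. Let $r$ be least
such that $\ell=2^r-1\ge\sqrt L$, and set
\[
  m=\lceil L/\ell\rceil+2,\qquad \mu=2^{-m},\qquad
  k=\lceil8/\delta\rceil\, m,\qquad \Omega=\Sigma^k .
\]
Then $\ell$, $m$ and $k$ are $O(\sqrt L)$, and $\Omega^r=\F_2^n$ with
$n=6ckr=O(\sqrt L\log L)$. Take the $\mu$-biased set $D\subseteq\F_2^n$ from
Fact~\ref{fact:aghp}, and let $W_0\subseteq\Omega^\ell=\Sigma^{t}$ be given by
Definition~\ref{def:nested}. Here $t=k\ell=O(L)$.

\emph{Bias.} Let $g$ be contraction-valued on $\Sigma$ with
$\bias(g)\le1-\delta/8$. Its extension to words in $\Omega=\Sigma^k$ has
average $(\E g)^k$, of norm at most $(1-\delta/8)^k\le e^{-m}\le\mu$.
Lemma~\ref{lem:nested}, applied to this extension, gives
\[
  \bias_{W_0}(g)\le2(2\mu)^\ell=2^{1-(m-1)\ell}\le2^{1-L-\ell}\le\lambda .
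\]

\emph{Size.} Since $m\ell\le L+3\ell$,
\[
  \log|W_0|\le n+2\ell\big(m+\log(2n)\big)
  \le2L+n+2\ell\log(16n)=2L+O(\sqrt L\log L).
\]
Also $2^{2L}\le256/\lambda^2$. So Lemma~\ref{lem:alphabet} yields $W$ of the
required size and bias.

\emph{Explicitness.} A word of $W$ is indexed by $v_1\in\Z_M^2$,
$y_1\in\F_2^n$ and the indices of $z_1,\dots,z_{\ell-1}$ in $D$. To compute it,
we compute the $z_j$, perform $\ell-1$ additions in $\F_2^n$, and
evaluate~\eqref{eq:translate} using $O(t)$ affine maps of $\Z_M^2$. This takes
time $\poly(\log|S|,L)$.
\end{proof}

\begin{remark}[Small Initial Gap]
The theorems treat $\lambda_0$ as a constant. If $\delta$ is small, the
standard derandomized squaring step~\cite{RV05,CMR13} makes the dependence on
it polynomial. Start from $h$ and $V$ as in Lemma~\ref{lem:alphabet}, but let
$\Gamma$ be the list of $22$-fold compositions. This list is $0.1$-expanding,
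so $A=0.9J+0.1E$ with $\norm E\le1$. The function $h'(v,\pi)=h(v)h(\pi(v))$ is
defined on $V\times\Gamma$, whose size is again a square. If
$\bias(h)\le1-\eta$ with $\eta\le1/2$, then
\[
  \bias(h')=\norm{J\Pi_hA\Pi_hJ}\le0.9(1-\eta)^2+0.1\le1-1.35\eta .
\]
After $O(\log(2/\delta))$ rounds we may apply Theorem~\ref{thm:amp} with
initial bias $1/2$. All implied constants are then absolute, and $|W|$ and $t$
are multiplied by $\poly(1/\delta)$.
\end{remark}

\section{Applications}\label{sec:appl}

The two main theorems follow from Theorem~\ref{thm:amp} as in~\cite{JMRW22}.

\subsection{Arbitrary Expanders}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By K\"onig's theorem, a regular bipartite multigraph of positive degree has a
perfect matching. Removing perfect matchings one at a time from the bipartite
double cover of $X$, we write the adjacency matrix of $X$ as a sum of
permutation matrices $T_1+\dots+T_{d_0}$ in polynomial time. Let $f(j)$ be the
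restriction of $T_j$ to the functions of mean zero. Then
$\bias(f)=\lambda(X)\le\lambda_0$.

Take $W$ from Theorem~\ref{thm:amp} with $S=\{1,\dots,d_0\}$, and write
$T_w=T_{w_1}\cdots T_{w_t}$. The matrix $\E_{w\in W}T_w$ has norm at most
$\lambda$ on the functions of mean zero, and so does its transpose. Let $X'$
have adjacency matrix $\sum_{w\in W}(T_w+T_w^{\mathsf T})$, where the
transposes serve only to make $X'$ undirected. Then $X'$ is a
$\lambda$-expander of degree $2|W|$. Each nonzero entry of $T_w$ comes from a
walk of length $t=O(L)$ in $X$.
\end{proof}

\subsection{Cayley Expanders}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Take $W\subseteq S^t$ from Theorem~\ref{thm:amp}. Let $S'$ contain, for each
$(s_1,\dots,s_t)\in W$, the product $s_1\cdots s_t$ and its inverse. Since $S$
is symmetric, both are products of $t$ elements of $S$. For any unitary
representation $\rho$ of $G$ we have
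\[
  \E_{s'\in S'}\rho(s')=\tfrac12(T+T^*),\qquad
  T=\E_{(s_1,\dots,s_t)\in W}\rho(s_1)\cdots\rho(s_t).
\]
Consequently,
\begin{equation}\label{eq:rep}
  \Big\lVert\E_{s\in S}\rho(s)\Big\rVert\le\lambda_0
  \quad\Longrightarrow\quad
  \Big\lVert\E_{s'\in S'}\rho(s')\Big\rVert\le\lambda .
\end{equation}
When $\rho$ is the regular representation restricted to the functions of mean
zero, the two norms are $\lambda(\Cay(G,S))$ and $\lambda(\Cay(G,S'))$.

We have $|S'|=2|W|$. Any specified neighbor of a vertex in $\Cay(G,S')$ is
found by computing one word of $W$ and taking $t$ steps in $\Cay(G,S)$. This
gives both the running time and strong explicitness.
\end{proof}

The proof of~\eqref{eq:rep} does not require the group to be finite or the
representation to be finite dimensional. Theorem~\ref{thm:amp} can therefore
replace the amplification step in the other applications of~\cite{JMRW22}, to
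quantum, monotone and dimension expanders and to Kazhdan constants.

\begin{thebibliography}{JMRW22}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures and Algorithms}, 3(3):289--304, 1992.

\bibitem[Alo21]{Alo21}
N.~Alon.
Explicit expanders of every degree and size.
\emph{Combinatorica}, 41, 2021.

\bibitem[BT11]{BT11}
A.~Ben-Aroya and A.~Ta-Shma.
A combinatorial construction of almost-Ramanujan graphs using the zig-zag
product.
\emph{SIAM Journal on Computing}, 40(2):267--290, 2011.

\bibitem[CC26]{CC26}
G.~Cohen and I.~Cohen.
Wide replacement products meet Gray codes: toward optimal small-bias sets.
In \emph{CCC 2026}, LIPIcs 383, Article 21. Also ECCC TR25-179, 2025.

\bibitem[CMR13]{CMR13}
S.~Chen, C.~Moore and A.~Russell.
Small-bias sets for nonabelian groups: derandomizing the Alon--Roichman
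theorem.
In \emph{APPROX-RANDOM 2013}. arXiv:1304.5010.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{Journal of Computer and System Sciences}, 22(3):407--420, 1981.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bulletin of the AMS}, 43(4):439--561, 2006.

\bibitem[HMZ26]{HMZ26}
J.-T.~Hsieh, S.~Mohanty and R.~Y.~Zhang.
Explicit almost-optimal $\varepsilon$-balanced codes via free expander walks.
arXiv:2601.12606, 2026.

\bibitem[JM87]{JM87}
S.~Jimbo and A.~Maruoka.
Expanders obtained from affine transformations.
\emph{Combinatorica}, 7(4):343--355, 1987.

\bibitem[JMRW22]{JMRW22}
F.~G.~Jeronimo, T.~Mittal, S.~Roy and A.~Wigderson.
Almost Ramanujan expanders from arbitrary expanders via operator amplification.
In \emph{FOCS 2022}. arXiv:2209.07024.

\bibitem[LPS88]{LPS88}
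A.~Lubotzky, R.~Phillips and P.~Sarnak.
Ramanujan graphs.
\emph{Combinatorica}, 8:261--277, 1988.

\bibitem[Mar73]{Mar73}
G.~A.~Margulis.
Explicit constructions of concentrators.
\emph{Problemy Peredachi Informatsii}, 9(4):71--80, 1973.

\bibitem[Mar88]{Mar88}
G.~A.~Margulis.
Explicit group-theoretical constructions of combinatorial schemes and their
application to the design of expanders and concentrators.
\emph{Problemy Peredachi Informatsii}, 24(1):51--60, 1988.

\bibitem[Nil91]{Nil91}
A.~Nilli.
On the second eigenvalue of a graph.
\emph{Discrete Mathematics}, 91(2):207--210, 1991.

\bibitem[OW20]{OW20}
R.~O'Donnell and X.~Wu.
Explicit near-fully X-Ramanujan graphs.
In \emph{FOCS 2020}. arXiv:2009.02595.

\bibitem[RR22]{RR22}
S.~Richelson and S.~Roy.
Analyzing Ta-Shma's code via the expander mixing lemma.
arXiv:2201.11166, 2022.

\bibitem[RV05]{RV05}
E.~Rozenman and S.~Vadhan.
Derandomized squaring of graphs.
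In \emph{RANDOM 2005}, pages 436--447.

\bibitem[RVW02]{RVW02}
O.~Reingold, S.~Vadhan and A.~Wigderson.
Entropy waves, the zig-zag graph product, and new constant-degree expanders.
\emph{Annals of Mathematics}, 155(1):157--187, 2002.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Mathematics of Computation}, 54:435--447, 1990.

\bibitem[TS17]{TS17}
A.~Ta-Shma.
Explicit, almost optimal, epsilon-balanced codes.
In \emph{STOC 2017}, pages 238--251.

\end{thebibliography}

\end{document}
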